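\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\BUC}{C^b_{\rm unif}(\RR)}

\title{A short proof of the stability of transition waves of Fisher-KPP equations with time and space dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
This paper gives a short proof of W.~Shen's theorem on the asymptotic stability of transition waves of Fisher-KPP equations with random or nonlocal dispersal and arbitrary dependence on time and space. The known proof argues by contradiction, using the part metric and a compactness argument. We instead compare a solution $u$ directly with $(1+\epsilon+Ce^{-\gamma t})U$, where $U$ is the wave, and then exchange the roles of $u$ and $U$. Only the weak maximum principle is needed, both kinds of dispersal are treated together, and several hypotheses of the original theorem are not used. The same comparison yields the existence, uniqueness, and exponential stability of the strictly positive entire solution.

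\section{Introduction}

We study the large time behavior of nonnegative solutions of
\begin{equation}\label{main-eq}
u_t=\A u+uf(t,x,u),\qquad x\in\RR .
\end{equation}
The dispersal is either {\it random}, $\A u=u_{xx}$, or {\it nonlocal},
$$
\A u(x)=\int_\RR\kappa(y-x)u(y)\,dy-u(x).
$$
The kernel $\kappa$ is smooth, has integral one, is positive on an interval $(-r_0,r_0)$, and vanishes elsewhere. As in \cite{Shen}, the growth rate satisfies the following hypothesis throughout.

\medskip
\noindent{\bf (H0)} {\it On each set $\RR\times\RR\times[0,M]$, the function $f$ is bounded, uniformly H\"older in $t$ and uniformly Lipschitz in $x$, and $f_u$ is bounded and uniformly continuous. For some $\beta_0,P_0>0$, we have $f_u\le-\beta_0$ when $u\ge0$ and $f\le-\beta_0$ when $u\ge P_0$. Finally,}
\begin{equation}\label{mean-eq}
\liminf_{t-s\to\infty}\frac1{t-s}\int_s^t\inf_{x\in\RR}f(\tau,x,0)\,d\tau>0 .
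\end{equation}

Solutions are understood in the classical sense. An {\it entire solution} is a bounded continuous solution on $\RR\times\RR$, and it is {\it strictly positive} if its infimum is positive.

For $u_t=u_{xx}+u(1-u)$, the study of traveling waves began with \cite{Fisher,KPP}. In heterogeneous media their place is taken by transition waves \cite{BeHa}. Such waves were constructed, for instance, in \cite{NaRo1,NaRo2,Zla} for random dispersal and in \cite{LiZl,RaShZh,ShSh} for nonlocal dispersal. For their stability, see \cite{HaRo,ShZh} in periodic media and \cite{SaSh,ShSh} in media depending on time alone. Shen \cite{Shen} treated general dependence on both variables. Her main theorem is the following.

\medskip
\noindent$\bullet$ {\it If the tail of a transition wave $U$ is controlled by suitable barriers, then $u/U\to1$ uniformly as $t\to\infty$ for every positive front-like solution $u$ that initially has the same tail as $U$} (see Theorem \ref{wave-thm}).
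\medskip

The proof in \cite{Shen} uses the monotonicity of the part metric between $u$ and $U$. Supposing that this distance stays away from zero, it shows that the distance drops by a fixed amount in each time step. This requires a compactness argument with limiting equations, the strong comparison principle, an auxiliary nonlinear solution at each step, and a separate Duhamel estimate for each kind of dispersal. Cao and Shen \cite{CaSh} follow the same route for lattice equations. We know of no other proof in this generality.

We replace that argument by one differential inequality (Proposition \ref{ratio-prop}). The ratio of two solutions is pushed down at an exponential rate wherever the larger solution is not small. The maximum principle needs this only at points where the ratio exceeds $1+\epsilon$. The barriers exclude such points far ahead of the front, and everywhere else $U$ is bounded below. The complete proof consists of Propositions \ref{max-prop} and \ref{ratio-prop}, Lemma \ref{lower-lem}, and the two steps following that lemma. The same inequality gives two more results.

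\medskip
\noindent$\bullet$ {\it Equation \eqref{main-eq} has exactly one strictly positive entire solution. It is exponentially stable and inherits periodicity and almost periodicity from $f$} (see Theorem \ref{positive-thm}; apart from the rate, this is \cite[Theorem 2.1]{Shen}).

\medskip
\noindent$\bullet$ {\it The barriers are unnecessary if $U$ lies below a solution of the linearization at zero and is asymptotic to it ahead of the front} (see Theorem \ref{linear-thm}).
\medskip

Several ingredients come from earlier work. The division into the far tail and the rest of the line, and the tail estimate in Step 1 of Section 4, are from \cite{Shen}. The lower bound of Lemma \ref{lower-lem} is also there, proved by compactness. Comparison functions with exponentially decaying corrections go back to Fife and McLeod \cite{FiMc}. Factors $1\pm Ce^{-\gamma t}$ appear in the squeezing method of Chen and Guo \cite{ChGu} (see also \cite{ShZh,ShSh}), where they are combined with a shift of a monotone wave. Here there is no shift, and the wave need not be monotone.

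Section 2 contains the definitions and the statements. In Section 3 we prove the comparison estimate and apply it to positive entire solutions. Section 4 proves the main theorem, and Section 5 deals with waves built from the linearized equation.

\section{Notations, definitions, and main results}

Let $\BUC$ be the space of bounded uniformly continuous functions with the supremum norm. For $0\le u_0\in\BUC$, we write $u(t,x;t_0,u_0)$ for the solution of \eqref{main-eq} equal to $u_0$ at time $t_0$. We take for granted the standard facts that it is global, nonnegative and bounded, and depends continuously on $u_0$ (see \cite{Hen}). We put
$$
\LL w=w_t-\A w,
$$
and abbreviate $f(t,x,u(t,x))$ to $f(u)$.

Following \cite{Shen}, a function $g(t,x,u)$ is called {\it almost periodic in $t$} if it is uniformly continuous for bounded $u$ and each $g(\cdot,x,u)$ is almost periodic in Bohr's sense. Almost periodicity in $x$ is defined in the same way.

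\begin{theorem}\label{positive-thm}
Equation \eqref{main-eq} has a unique strictly positive entire solution $u^+$, and $u^+$ is uniformly continuous on $\RR\times\RR$. If $u_0\in\BUC$ and $\inf u_0>0$, there are $C,\gamma>0$, depending on $u_0$ only through $\inf u_0$ and $\sup u_0$, such that
\begin{equation}\label{exp-eq}
\|u(t,\cdot;t_0,u_0)-u^+(t,\cdot)\|_\infty\le Ce^{-\gamma(t-t_0)}\qquad\text{whenever } t\ge t_0 .
\end{equation}
If $f$ is periodic or almost periodic in $t$ or in $x$, then $u^+$ has the same property.
\end{theorem}

\begin{definition}
{\rm(1)} An entire solution $U$ with $0<U<u^+$ is a {\rm transition wave} with {\rm interface location} $X:\RR\to\RR$ if, uniformly in $t\in\RR$,
$$
\lim_{x\to-\infty}(u^+-U)(t,x+X(t))=0,\qquad \lim_{x\to\infty}U(t,x+X(t))=0 .
$$
{\rm(2)} The wave is {\rm asymptotically stable} if, for all $t_0\in\RR$ and $u_0\in\BUC$ such that
\begin{equation}\label{data-eq}
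\inf_{x\le x_0}u_0(x)>0\quad\text{for every }x_0\in\RR,\qquad \lim_{x\to\infty}\frac{u_0(x)}{U(t_0,x)}=1,
\end{equation}
we have
$$
\lim_{t\to\infty}\Big\|\frac{u(t,\cdot;t_0,u_0)}{U(t,\cdot)}-1\Big\|_\infty=0 .
$$
\end{definition}

Here is the main theorem.

\begin{theorem}\label{wave-thm}
Let $U$ be a transition wave whose interface location satisfies
\begin{equation}\label{X-eq}
D:=\sup_{t\in\RR}\big(X(t)-X(t-1)\big)<\infty .
\end{equation}
Suppose that positive continuous functions $\phi,\phi_1$ on $\RR\times\RR$ and constants $d^*,d_1^*>0$ have the following properties.
\begin{itemize}
\item[\rm(a)] $\liminf_{x\to-\infty}\phi_1(t,x)>0$ for each $t$, and $(\phi_1/\phi)(t,x+X(t))\to0$ as $x\to\infty$, uniformly in $t$.
\item[\rm(b)] $|U-d^*\phi|\le d_1^*\phi_1$ on $\RR\times\RR$.
\item[\rm(c)] Let $t_0\in\RR$, $0\le u_0\in\BUC$, $0<d<2d^*$, and $u=u(\cdot,\cdot;t_0,u_0)$. For all sufficiently large $d_1$, each of the inequalities
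$$
u\ge d\phi-d_1\phi_1,\qquad u\le d\phi+d_1\phi_1
$$
holds on $[t_0,\infty)\times\RR$ if it holds on $\{t_0\}\times\RR$.
\end{itemize}
Then $U$ is asymptotically stable.
\end{theorem}

\begin{remark}\rm
Theorem \ref{wave-thm} contains \cite[Theorem 2.2]{Shen}. That theorem has the same conclusion and assumes (b), (c), and stronger forms of \eqref{X-eq} and (a). We do not need its requirements that $U$ be uniformly continuous, that $\phi$ and $\phi_1$ tend to $\infty$ on the left and to $0$ on the right, that $\phi/\phi_1\to0$ on the left, or that the ratios decay exponentially. Even \eqref{X-eq} holds automatically; see Remark \ref{X-rk}.
\end{remark}

\begin{theorem}\label{linear-thm}
Let $U$ be a transition wave satisfying \eqref{X-eq}. Suppose that $U\le\phi$, where $\phi$ solves $\phi_t=\A\phi+f(t,x,0)\phi$ on $\RR\times\RR$ and
$$
\lim_{x\to-\infty}\phi(t,x)=\infty\ \text{ for each }t,\qquad
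\lim_{x\to\infty}\frac{U(t,x+X(t))}{\phi(t,x+X(t))}=1\ \text{ uniformly in }t .
$$
Then $U$ is asymptotically stable.
\end{theorem}

\section{Comparison of solutions and positive entire solutions}

We begin with the usual weak maximum principle, in the form where the differential inequality is required only on the positivity set. Put $C_0=1$ for random dispersal and $C_0=e^{r_0}$ for nonlocal dispersal, so that $\A\cosh\le C_0\cosh$.

\begin{proposition}[Maximum principle]\label{max-prop}
Let $K\ge0$ and $t_0<t_1\le\infty$. Let $w$ be continuous and bounded above on $[t_0,t_1)\times\RR$, with $\LL w$ defined classically for $t>t_0$. If $w(t_0,\cdot)\le0$, and $\LL w\le Kw$ wherever $w>0$, then $w\le0$.
\end{proposition}

\begin{proof}
For $\delta>0$, the function $b=\delta e^{(K+C_0+1)(t-t_0)}\cosh x$ satisfies $\LL b>Kb$. Suppose that $w\ge b$ somewhere. Since $w$ is bounded above and $b\ge\delta\cosh x$, there is a first time, later than $t_0$, at which $w$ touches $b$. At the touching point, $w=b>0$, $w_t\ge b_t$, and $\A w\le\A b$. Hence $\LL w\ge\LL b>Kw$ there, a contradiction. So $w<b$, and we let $\delta\to0$.
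\end{proof}

The next estimate is the heart of the paper.

\begin{proposition}[Decay of ratios]\label{ratio-prop}
Let $u,v$ be bounded nonnegative solutions of \eqref{main-eq} on $[t_0,\infty)\times\RR$, and let $\epsilon,C\ge0$ and $m>0$. Assume that $u(t_0,\cdot)\le(1+C)v(t_0,\cdot)$ and that
$$
u\ge m\quad\text{at every point where}\quad u>(1+\epsilon)v .
$$
Then $u\le\lambda(t)v$ for all $t\ge t_0$, where $\lambda(t)=1+\epsilon+Ce^{-\beta_0m(t-t_0)}$.
\end{proposition}

\begin{proof}
Let $w=u-\lambda v$, so that $w(t_0,\cdot)\le0$. At a point where $w>0$, we have $u\ge m$ and $\lambda(u-v)\ge(\lambda-1)u\ge(\lambda-1)m$. Since $f_u\le-\beta_0$, at such a point
$$
\LL w-f(u)w=\lambda v\big(f(u)-f(v)\big)-\lambda'v
\le-\big(\beta_0m(\lambda-1)+\lambda'\big)v=-\beta_0m\epsilon v\le0 .
$$
As $f(u)$ is bounded, Proposition \ref{max-prop} gives $w\le0$.
\end{proof}

The rest of this section is not needed for the proof of Theorem \ref{wave-thm}, which uses only that $u^+$ is strictly positive.

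\begin{proof}[Proof of Theorem \ref{positive-thm}]
{\bf Step 1.} We show that for $M\ge P_0$ and $0<\eta\le M$ there is $m>0$ such that, for every $t_0$,
\begin{equation}\label{bounds-eq}
\eta\le u_0\le M\quad\Longrightarrow\quad m\le u(t,x;t_0,u_0)\le M\quad\text{for }t\ge t_0 .
\end{equation}
Proposition \ref{max-prop}, applied to their difference, shows that bounded nonnegative sub- and super-solutions remain ordered. The constant $M$ is a super-solution. For a sub-solution, put
$$
a(t)=\inf_x f(t,x,0),\qquad \zeta(t)=\int_{-\infty}^t\exp\Big(-\int_s^ta(\tau)\,d\tau\Big)ds .
$$
The function $a$ is bounded and continuous, so by \eqref{mean-eq}, $\zeta$ lies between two positive constants. Since $\zeta'=1-a\zeta$, the function $p=\theta/\zeta$ solves $p'=p(a-p/\theta)$. Take $\theta>0$ so small that $p\le\eta$ and $\theta|f_u|\le1$ on $\RR\times\RR\times[0,M]$. Then $p$ is a sub-solution, and \eqref{bounds-eq} holds with $m=\inf p$.

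\smallskip
\noindent{\bf Step 2.} Let $u,v$ be solutions on $[t_0,\infty)\times\RR$ with values in some interval $[m,M]$, $m>0$. Proposition \ref{ratio-prop}, with $\epsilon=0$ and $C=M/m$, applies to both $(u,v)$ and $(v,u)$. Thus
\begin{equation}\label{contract-eq}
\|u(t,\cdot)-v(t,\cdot)\|_\infty\le \frac{M^2}{m}e^{-\beta_0m(t-t_0)} .
\end{equation}
By \eqref{bounds-eq} and \eqref{contract-eq}, the solutions $u(\cdot,\cdot;-n,P_0)$ converge as $n\to\infty$, uniformly on each set $[s,\infty)\times\RR$. Their limit $u^+$ satisfies $0<\inf u^+\le u^+\le P_0$ and $u^+(s,\cdot)\in\BUC$. By continuous dependence it is an entire solution. Now \eqref{bounds-eq} and \eqref{contract-eq} give \eqref{exp-eq}. Letting $t_0\to-\infty$ in \eqref{contract-eq} gives uniqueness.

\smallskip
\noindent{\bf Step 3.} We estimate the effect of a translation by $(\tau,h)$. Let
$$
v(s,y)=u^+(s+\tau,y+h),\qquad \omega(s,y)=\sup_{0\le r\le P_0}|f(s+\tau,y+h,r)-f(s,y,r)| .
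$$
Fix $(t,x)$ and $T,\delta>0$, and suppose that
\begin{equation}\label{omega-eq}
\omega(s,y)\le\delta\cosh(y-x)\qquad\text{for }t-T\le s\le t,\ y\in\RR .
\end{equation}
Let $z$ be the solution of \eqref{main-eq} that equals $v$ at time $t-T$. If $K$ is a Lipschitz constant of $r\mapsto rf(s,y,r)$ on $[0,P_0]$, uniform in $(s,y)$, then $|\LL(v-z)|\le K|v-z|+P_0\omega$. The function
$$
b(s,y)=P_0\delta e^{(K+C_0+1)(s-t+T)}\cosh(y-x)
$$
satisfies $\LL b\ge Kb+P_0\omega$ for $t-T\le s\le t$. Proposition \ref{max-prop}, applied to $\pm(v-z)-b$, gives $|v-z|\le b$ there. Using \eqref{exp-eq} for $z$, we obtain
$$
|u^+(t+\tau,x+h)-u^+(t,x)|\le Ce^{-\gamma T}+P_0\delta e^{(K+C_0+1)T},
$$
with $C,\gamma$ independent of $t,x,\tau,h,T,\delta$. Given $\epsilon>0$, choose $T$ and then $\delta$ so that the right side is less than $\epsilon$.

Condition \eqref{omega-eq} holds for all $(t,x)$ if $(\tau,h)$ is small, or if it is a period of $f$. This proves uniform continuity and periodicity. For almost periodicity, recall that finitely many almost periodic functions have a relatively dense set of common $\delta$-almost periods \cite{Fin}. By uniform continuity, the same holds for the sections of $f$ when the other variables range over a compact set. Since $f$ is bounded, \eqref{omega-eq} is automatic for large $|y-x|$. So if $f$ is almost periodic in $t$, then for fixed $x$ and $h=0$ there is a relatively dense set of $\tau$ for which \eqref{omega-eq} holds for all $t$. If $f$ is almost periodic in $x$, then for fixed $t$ and $\tau=0$ there is a relatively dense set of $h$ for which \eqref{omega-eq} holds for all $x$. These numbers are $\epsilon$-almost periods of $u^+(\cdot,x)$ and $u^+(t,\cdot)$, respectively.
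\end{proof}

\section{Stability of transition waves}

We first show that $U$ can be small only far ahead of its interface.

\begin{lemma}\label{lower-lem}
If a transition wave $U$ satisfies \eqref{X-eq}, then for every $R\in\RR$,
$$
m(R):=\inf\{U(t,x): t\in\RR,\ x\le X(t)+R\}>0 .
$$
\end{lemma}

\begin{proof}
Since $\inf u^+>0$, there are $\sigma,L>0$ such that $U(t,x)\ge\sigma$ for $x\le X(t)-L$. Fix a continuous nonincreasing function $g\le\sigma$ that is positive on $(-\infty,-L)$ and zero on $[-L,\infty)$. Let $K=\sup|f(U)|$ and $s\in\RR$. The function
$$
V(t,x)=e^{-K(t-s)}\big(e^{(t-s)\A}g\big)(x-X(s))
$$
satisfies $V(s,\cdot)\le U(s,\cdot)$ and $\LL(V-U)\le-K(V-U)$. Hence $V\le U$ for $t\ge s$, by Proposition \ref{max-prop}.

The function $G=e^{\A}g$ is nonincreasing and everywhere positive. For random dispersal it is a Gaussian average of $g$. For nonlocal dispersal it equals $e^{-1}\sum_{n\ge0}(\A+I)^ng/n!$, and $(\A+I)^ng$ is nonnegative, nonincreasing, and positive on $(-\infty,nr_0-L)$. Taking $s=t-1$, we find for $x\le X(t)+R$ that
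\[
U(t,x)\ge e^{-K}G(x-X(t-1))\ge e^{-K}G(R+D)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{wave-thm}]
Let $u_0$ satisfy \eqref{data-eq}, write $u=u(\cdot,\cdot;t_0,u_0)$, and fix $\epsilon>0$.

\smallskip
\noindent{\bf Step 1.} We find $R$ such that
\begin{equation}\label{tail-eq}
u\le(1+\epsilon)U\quad\text{and}\quad U\le(1+\epsilon)u\qquad\text{for }t\ge t_0,\ x\ge X(t)+R .
\end{equation}
Define $\delta\in(0,1/2)$ by $(1+2\delta)/(1-2\delta)=1+\epsilon$. At time $t_0$, we have $|u-U|\le\delta U$ on a right half-line, by \eqref{data-eq}. On the remaining half-line, $|u-U|$ is bounded and $\phi_1$ has a positive infimum. So for some $B>0$,
\begin{equation}\label{initial-eq}
|u-U|\le\delta U+B\phi_1\qquad\text{at }t=t_0 .
\end{equation}
Together with (b), this shows that for every $d_1\ge B+2d_1^*$,
$$
|u-d^*\phi|\le\delta d^*\phi+d_1\phi_1
$$
at $t=t_0$. Fix $d_1$ large. By (c) with $d=(1\pm\delta)d^*$, the last inequality holds for all $t\ge t_0$. By (a), there is $R$ such that $d_1\phi_1\le\delta d^*\phi$ for $x\ge X(t)+R$. In that region both $u$ and $U$ lie between $(1-2\delta)d^*\phi$ and $(1+2\delta)d^*\phi$, which proves \eqref{tail-eq}.

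\smallskip
\noindent{\bf Step 2.} Let $m=m(R)$ be as in Lemma \ref{lower-lem}. If one of $u,U$ exceeds $1+\epsilon$ times the other at $(t,x)$, then $x<X(t)+R$ by \eqref{tail-eq}, so the larger of the two is at least $m$ there. Also, $u_0/U(t_0,\cdot)$ tends to $1$ at $+\infty$, and on each left half-line both $u_0$ and $U(t_0,\cdot)$ lie between positive constants. So this ratio and its reciprocal are at most $1+C$ for some $C\ge0$. Proposition \ref{ratio-prop} therefore applies to both $(u,U)$ and $(U,u)$. It gives $1/\lambda(t)\le u/U\le\lambda(t)$, and hence
$$
\Big\|\frac{u(t,\cdot)}{U(t,\cdot)}-1\Big\|_\infty\le\epsilon+Ce^{-\beta_0m(t-t_0)}\qquad\text{for }t\ge t_0 .
$$
Let $t\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{remark}\label{X-rk}\rm
Every transition wave satisfies \eqref{X-eq}. For random dispersal this is known; see the comment after \cite[Theorem 2.2]{Shen}. In general, choose $\bar g\in\BUC$ with $\bar g(+\infty)=0$ and $U(s,\cdot)\le\bar g(\cdot-X(s))$ for all $s$. With $\sigma,L,K$ as in Lemma \ref{lower-lem}, the corresponding comparison from above gives
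$$
\sigma\le U(t,X(t)-L)\le e^K(e^{\A}\bar g)\big(X(t)-X(t-1)-L\big).
$$
Since $e^{\A}\bar g$ tends to $0$ at $+\infty$, the increments $X(t)-X(t-1)$ are bounded above.
\end{remark}

\section{Stability of waves built from the linearized equation}

Step 2 above uses the barriers only through \eqref{tail-eq}. We now obtain \eqref{tail-eq} without them. The device of bounding $u-U$ and $U-u$ by one linear equation is familiar; see \cite{TaWaWu} for a recent use in a shifting environment.

\begin{proof}[Proof of Theorem \ref{linear-thm}]
Let $\psi=\phi-U\ge0$. Then
$$
\LL\psi-f(U)\psi=\big(f(t,x,0)-f(U)\big)\phi>0 .
$$
At a zero of $\psi$ we would have $\psi_t=0$ and $\A\psi\ge0$, contradicting this inequality. So $\psi>0$. Moreover, $\psi(t,x)\to\infty$ as $x\to-\infty$.

Let $u$ and $\epsilon$ be as in Section 4, and put $2\delta=\epsilon/(1+\epsilon)$. As for \eqref{initial-eq}, there is $B>0$ such that both functions
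$$
w=\pm(u-U)-\delta U-B\psi
$$
are nonpositive at $t=t_0$. Where $w>0$ we have $\pm(u-U)>0$, and so
$$
\LL w-f(U)w\le\pm u\big(f(u)-f(U)\big)\le0 .
$$
Proposition \ref{max-prop} gives $|u/U-1|\le\delta+B(\phi/U-1)$ for $t\ge t_0$. The right side is at most $2\delta$ for $x\ge X(t)+R$ if $R$ is large. This implies \eqref{tail-eq}, and Step 2 of Section 4 completes the proof.
\end{proof}

\begin{remark}\rm
In \cite[Theorem 2.3]{Shen}, stability is deduced for four families of waves constructed in earlier papers. Parts (1), (2) and (4) are obtained there by checking the hypotheses of the general theorem, so Theorem \ref{wave-thm} serves in its place.

Part (3), on the waves of Zlato\v s, is proved there by reopening the part metric argument. It follows directly from Theorem \ref{linear-thm}. Indeed, by \cite[Theorem 1.1 and (2.8)]{Zla}, these waves satisfy $h(\phi)\le U\le\phi$. Here $\phi$ is a positive solution of the linearized equation with $\phi(t,-\infty)=\infty$, and $h$ is increasing with $h(0)=0$ and $h'(0)=1$. As $x-X(t)\to\infty$, we have $U\to0$ uniformly in $t$. Hence $\phi\to0$ and $U/\phi\to1$, also uniformly in $t$.
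\end{remark}

\end{document}
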